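# Every Spiralling Atom is Polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all atoms, with respect to finite-state transducibility, among the degrees of spiralling sequences. These are the sequences $10^{f(0)}10^{f(1)}\cdots$ in which $f$ tends to infinity and is ultimately periodic modulo every positive integer. The squares are known to give an atom, and each polynomial order is known to contribute exactly one. We prove that there are no other spiralling atoms, and we describe the functions that give them. More generally, every spiralling degree is an atom, or has exactly one non-zero degree strictly below it, or starts an infinite descending chain.

The main tool is a rigidity theorem: a spiralling sequence that can be recovered both from its even-numbered blocks and from its odd-numbered blocks comes from a quasi-polynomial.

## 1 Introduction

A finite-state transducer (FST) turns one infinite sequence into another using a bounded amount of memory. We write $\sigma\ge\tau$ if some FST turns $\sigma$ into $\tau$. The equivalence classes of this preorder are called *degrees*. The ultimately periodic sequences form the least degree $\mathbf 0$, and an *atom* is a minimal degree above $\mathbf 0$.

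For $f:\mathbb N\to\mathbb N$, let $\langle f\rangle=10^{f(0)}10^{f(1)}10^{f(2)}\cdots$. Endrullis, Hendriks and Klop [3] proved that the degree of $\langle n\rangle$ is an atom. Endrullis, Grabmayer, Hendriks and Zantema [2] proved the same for $\langle n^2\rangle$. They did so by describing the transducts of $\langle f\rangle$ for all *spiralling* $f$, meaning that $f$ tends to infinity and is ultimately periodic modulo every $m\ge1$. This class is much larger than the polynomials. It contains $n!$, all linear recurrent sequences tending to infinity, and $n^2+h(n)!$ for any $h$ tending to infinity.

Endrullis, Karhumäki, Klop and Saarela [4] then showed that $\langle n^k\rangle$ does not give an atom for $k\ge3$, but that the polynomials of each order $k\ge1$ give exactly one atom $\mathbf a_k$. Kaufmann [7] studied the degrees below $\langle n^3\rangle$ and found infinite descending chains there. These results suggest three questions about the whole spiralling class.

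1. Is there a spiralling atom other than $\mathbf a_1,\mathbf a_2,\ldots$?
2. Which spiralling functions give atoms?
3. Which finite configurations occur below a spiralling degree? In particular, does one find the three-element line or the diamond asked for in [2]?

We answer all three. There are no further spiralling atoms. A spiralling $f$ gives an atom exactly when, up to a shift, it is a weighted product of some $n^k$ in which every weight has at least $k$ non-zero coefficients, not counting the constant term (Theorem 6.2). This contains the theorem on squares and the atoms of [4].

The classification is part of a trichotomy (Theorem 6.1). The degrees at or below a spiralling degree form a two-element chain, form a three-element chain, or include an infinite descending chain. The three-element chain occurs over $\mathbf a_k$ exactly for odd $k\ge3$. The simplest example is $\langle n^3+(n+1)^3\rangle$ (Proposition 6.3).

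No spiralling degree is the top of a diamond (Corollary 6.4). This conflicts with a statement in [8], to which Example 6.5 gives an explicit counterexample.

The proof has two parts. In Section 4 we reduce modulo large primes to show that self-similarity forces a spiralling function to be a quasi-polynomial. In Section 5 we treat quasi-polynomials as sequences of moment problems.

For the classification of atoms, periodicity of the residues can be weakened to recurrence (Theorem 6.6). We do not settle whether the condition on residues can be dropped altogether.

## 2 Preliminaries

An FST has a finite set of states, an initial state, and, for each state and each letter of $\{0,1\}$, a next state and a finite output word. If its output on the infinite sequence $\sigma$ is the infinite sequence $\tau$, then $\tau$ is a *transduct* of $\sigma$ and we write $\sigma\ge\tau$. The relations $\equiv$ and $>$ are derived from $\ge$ as usual, and $[\sigma]$ is the degree of $\sigma$. A degree is *spiralling* if it contains $\langle f\rangle$ for some spiralling $f$. Such a degree is non-zero.

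Changing or removing finitely many values of $f$ does not affect $[\langle f\rangle]$. We therefore allow functions that are only specified for large arguments. A function is *linear recurrent* if it ultimately satisfies a linear recurrence with constant coefficients. It is a *quasi-polynomial* with *modulus* $M$ if it ultimately agrees with a polynomial on each residue class modulo $M$.

Following [4], we speak of the *order* of a polynomial and reserve the word degree for sequences. We write $\operatorname{val}_\ell$ for the $\ell$-adic valuation.

## 3 Weighted Products as Matrices

We will need to compose weighted products, so we write them as matrices.

**Definition 3.1.** A *weight matrix* is a matrix $A=(A_{x,j})_{x,j\in\mathbb Z}$ of non-negative rationals such that:

1. each row $x$ has a finite non-empty support $A[x]$, and $\max A[x]<\min A[x+1]$;
2. for some $m,K\ge1$ we have $A_{x+m,j+K}=A_{x,j}$ for all $x,j$.

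We call $(m,K)$ a *period* and $\lambda=K/m\ge1$ the *ratio* of $A$. A column is *used* if it is non-zero. For large $x$, put $(Af)(x)=\sum_jA_{x,j}f(j)$. We write $g\approx Af$ if $g-Af$ is ultimately periodic.

When $g\approx Af$, we always take $m$ to be a multiple of the period of $g-Af$. There are then rationals $b_x=b_{x+m}$ such that, for each $x\in\mathbb Z$,
$$g(x+y)=b_x+\sum_jA_{x,j}f(j+\lambda y)\qquad\text{for all large multiples $y$ of $m$.}\tag{1}$$
A product of weight matrices is a weight matrix, and ratios multiply. If $g\approx Af$ and $h\approx Bg$, then $h\approx BAf$.

In the language of [2, Definition 4.11], $g\approx Af$ says that a shift of $g$ is a weighted product, with non-constant weights, of a shift of $f$. The next proposition collects the facts about FSTs that we take from [2, 4].

**Proposition 3.2.** *Let $f$ be spiralling.*

1. *If $g:\mathbb N\to\mathbb N$ and $g\approx Af$, then $g$ is spiralling and $\langle f\rangle\ge\langle g\rangle$. If $A$ has ratio $1$, then $\langle f\rangle\equiv\langle g\rangle$.*
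2. *Every transduct of $\langle f\rangle$ outside $\mathbf 0$ is equivalent to $\langle g\rangle$ for some such $g$.*
3. *If $g$ is spiralling and $\langle f\rangle\ge\langle g\rangle$, then $g\approx Af$ for some weight matrix $A$.*

*Proof.* The first claim of item 1 is [2, Lemmas 4.18 and 4.19]. A weight matrix of ratio $1$ is a shifted diagonal matrix, and its inverse is again a weight matrix. Item 2 is [2, Theorem 4.25], whose proof produces non-constant weights.

Item 3 appears in [4]; we recall the argument. By [2, Lemma 4.5], every transduct of $\langle f\rangle$ has the form
$$w\prod_{i\ge0}\prod_{j<K}p_j\,c_j^{(f(n_0+Ki+j)-a_j)/z}$$
for finite words $w,p_j,c_j$ and integers $n_0,K,a_j,z$. Suppose this sequence is $\langle g\rangle$. Since $f$ and $g$ tend to infinity, no $c_j$ contains a $1$. Hence the $1$s occur in a periodic pattern inside the $p_j$, and every late block of $\langle g\rangle$ contains a power of some non-empty $c_j$. Counting the zeros in each block gives $g\approx Af$. ∎

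## 4 Characterising Self-Similar Spiralling Sequences

In this section we study spiralling functions that can be recovered from a subsequence. We compare two ways of recovering such a function and obtain a linear relation among its values.

**Definition 4.1.** A finitely supported vector $(c_j)_{j\in\mathbb Z}$ of rationals is a *relation of level $M$* for $f$ if $n\mapsto\sum_jc_jf(Mn+j)$ is ultimately constant.

A relation of level $M$ is also a relation of every level divisible by $M$. Self-similarity gives a partial converse.

**Lemma 4.2.** *Let $f$ be spiralling and $f\approx Af$. Let $A$ have period $(m,K)$ and ratio $u/v>1$ in lowest terms. If $m\mid M$ and $t\ge0$, then every relation of level $Mu^t$ is a relation of level $M$.*

*Proof.* Suppose $\sum_jc_jf(Mu^tn+j)=\gamma$ for all large $n$. Fix $x_0\ge0$ such that
$$f(x)=b_x+\sum_jA_{x,j}f(j)\quad\text{and}\quad\min A[x]>x\qquad(x\ge x_0).\tag{2}$$
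Let $p$ be a prime that divides no denominator of $\gamma$, the $c_j$, the $b_x$ or the entries of $A$. Let $F:\mathbb Z\to\mathbb F_p$ be the periodic function that ultimately agrees with $f\bmod p$, and let $N$ be its least period.

By periodicity, $F$ satisfies the equation in (2) for all $x\in\mathbb Z$. Downward induction with (2) then gives $F(x)=f(x)\bmod p$ for all $x\ge x_0$. Note that $x_0$ does not depend on $p$.

The equation also shows that $mN/\gcd(N,K)$ is a period of $F$. Hence $\gcd(N,K)$ divides $m$. For a prime $\ell\mid u$ we have $\operatorname{val}_\ell K>\operatorname{val}_\ell m$, and so
$$\operatorname{val}_\ell N\le\operatorname{val}_\ell m\le\operatorname{val}_\ell M.$$
It follows that $\gcd(N,Mu^t)=\gcd(N,M)$. Thus $Mu^t$ and $M$ generate the same subgroup of $\mathbb Z/N\mathbb Z$, and $\sum_jc_jF(Mn+j)=\gamma$ for all $n\in\mathbb Z$.

Now let $n$ be so large that $Mn+j\ge x_0$ whenever $c_j\ne0$. Then $\sum_jc_jf(Mn+j)\equiv\gamma\pmod p$ for all but finitely many primes $p$. The two sides are therefore equal. ∎

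If $A$ uses only a sparse set of columns, its powers pull the terms of a relation apart while the level stays fixed. This forces each term to be trivial on its own.

**Lemma 4.3.** *In the situation of Lemma 4.2, suppose that the used columns of $A$ lie in one residue class modulo some $d\ge2$. For every multiple $M$ of $m$ there is $M'\ge1$ with the following property. If $c$ is a relation of level $M$ and $c_j\ne0$, then $n\mapsto f(M'n+j)$ is linear recurrent.*

*Proof.* Let $V$ be the space of rational sequences modulo the linear recurrent ones. The shift $S$ makes $V$ a module over the principal ideal domain $\mathbb Q[S,S^{-1}]$. This module is torsion-free, because $g$ is linear recurrent whenever $P(S)g$ is linear recurrent for some $P\ne0$.

Let $e_i\in V$ be the class of $n\mapsto f(Mn+i)$. Since $e_{i+M}=Se_i$, the $e_i$ generate a finitely generated, hence free, submodule. Fix a basis and write the $e_i$ as vectors of Laurent polynomials. There is a constant $C$ such that every exponent of $S$ occurring in $e_i$ is within $C$ of $i/M$.

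For $x<x'$ we have $\min A[x']-\max A[x]\ge d(x'-x)$. By induction, the supports of distinct rows of $A^t$ are at distance at least $d^t$. Choose $t$ with $d^t>2CM$, and put $M'=Mv^t$.

Applying (1) $t$ times gives, for each $j$ and all large $n$,
$$f(M'n+j)=\text{const}+\sum_i(A^t)_{j,i}\,f(Mu^tn+i).\tag{3}$$
If $c$ is a relation of level $M$, then $cA^t$ is therefore a relation of level $Mu^t$. By Lemma 4.2 it is a relation of level $M$. Hence
$$\sum_jc_jE_j=0,\qquad\text{where }E_j=\sum_i(A^t)_{j,i}\,e_i.$$
By the choice of $t$, no exponent of $S$ occurs in two different $E_j$. So $E_j=0$ whenever $c_j\ne0$.

For such $j$, the sequence $n\mapsto\sum_i(A^t)_{j,i}f(Mn+i)$ is linear recurrent. So is its subsequence along the multiples of $u^t$. We conclude by (3). ∎

**Theorem 4.4.** *Let $f$ be spiralling, $d\ge2$ and $0\le r<r'<d$. If $\langle f(dn+r)\rangle\ge\langle f\rangle$ and $\langle f(dn+r')\rangle\ge\langle f\rangle$, then $f$ is a quasi-polynomial.*

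*Proof.* By Proposition 3.2 we have $f\approx Af$ and $f\approx Bf$, where $A$ uses only columns in $r+d\mathbb Z$ and $B$ uses only columns in $r'+d\mathbb Z$. Both ratios are at least $d$. Let $(m,K)$ be a period of $A$.

The products $AB$ and $BA$ have the same ratio. Choose a common period $(m^*,K^*)$ for which (1) holds for both and $m\mid K^*$. For each $x$, row $x$ of $AB$ minus row $x$ of $BA$ is then a relation of level $K^*$. These two rows have disjoint supports, since they lie in different classes modulo $d$.

Lemma 4.3 gives a single $M'$ such that $f(M'n+j)$ is linear recurrent for every used column $j$ of $AB$. By (1), $f(m^*M'n+x)$ is linear recurrent for every $x$. Hence $f$ is linear recurrent.

Let $\Theta$ be the finite set of non-zero characteristic roots of $f$ that are not roots of unity. If $\theta\in\Theta$, then $\theta^m$ is a characteristic root of $n\mapsto f(mn+x)$ for some $x$. By (1) for $A$, it follows that $\theta^m=\theta'^K$ for some $\theta'\in\Theta$.

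If $\Theta$ were non-empty, iterating $\theta\mapsto\theta'$ would lead to a cycle. Then $\theta^{m^s}=\theta^{K^s}$ for some $\theta\in\Theta$ and $s\ge1$, which is impossible because $K>m$. So all non-zero characteristic roots of $f$ are roots of unity, and $f$ is a quasi-polynomial. ∎

**Proposition 4.5.** *Let $f$ be spiralling and not a quasi-polynomial. Then some subsequence $g(n)=f(dn+r)$ is not a quasi-polynomial and satisfies $\langle f\rangle>\langle g\rangle$.*

*Proof.* Suppose not. One of $f(2n)$ and $f(2n+1)$ is not a quasi-polynomial, so it has the same degree as $f$. This gives $f\approx Af$ for some $A$ with period $(m,K)$ and ratio $u/v>1$ in lowest terms.

Choose a prime $\ell\mid u$, and put $e=\operatorname{val}_\ell m$ and $d=\ell^{e+1}$. By our assumption and Theorem 4.4, there is exactly one class $r$ modulo $d$ on which $f$ is not a quasi-polynomial. So there are $k$ and a multiple $N$ of $m$ such that, for every $j\not\equiv r\pmod d$, the function $n\mapsto f(Nn+j)$ is ultimately a polynomial of order less than $k$. Write $N=M\ell^s$ with $\operatorname{val}_\ell M=e$. Then $m\mid M$.

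For each such $j$, the $k$-th difference with step $N$, taken at $j$, is a relation of level $N$. It is therefore a relation of level $Mu^s$, and by Lemma 4.2 of level $M$. Hence $n\mapsto f(Mn+j)$ is a quasi-polynomial. Since $d\nmid M$, every class modulo $M$ contains such a $j$. So $f$ is a quasi-polynomial, a contradiction. ∎

## 5 Quasi-Polynomials and Moments

Let $f$ be a spiralling quasi-polynomial with modulus $M$. Its *piece* at $x\in\mathbb Z$ is the polynomial $P_x$ with $f(x+y)=P_x(y)$ for all large multiples $y$ of $M$. The pieces are non-constant, have positive leading coefficients, and satisfy $P_{x+M}(t)=P_x(t+M)$. We say that $f$ has *pure order $k$* if all pieces have order $k$.

From now on, a *measure* is a finitely supported positive measure on $\mathbb R$. Its *points* are the elements of its support.

**Definition 5.1.** A measure $\mu$ *represents* a polynomial $P$ of order $k$ if
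$$P(t)-\int(t+s)^k\,d\mu(s)$$
is constant. Let $f$ have pure order $k$. A *model* of $f$ on an interval $X\subseteq\mathbb Z$ is a family $(\mu_x)_{x\in X}$ such that $\mu_x$ represents $P_x$ and
$$\max\operatorname{supp}\mu_x\le\min\operatorname{supp}\mu_{x+1}\qquad(x,x+1\in X).$$
The model is *strict* if these inequalities are strict and each $\mu_x$ has at least $k$ points. It is *$N$-periodic* if $X=\mathbb Z$ and $\mu_{x+N}$ is always the translate of $\mu_x$ by $N$.

Representing $P_x$ means having prescribed moments of orders $0,\ldots,k-1$. In particular, the mass of $\mu_x$ is the leading coefficient of $P_x$. For $k\ge2$ the mean of $\mu_x$ is also prescribed, and we denote it by $\kappa_x$.

**Lemma 5.2.** *Let $f$ be a spiralling quasi-polynomial and $g\approx Af$, where $A$ has ratio $\lambda$. Then $g$ is a quasi-polynomial with pieces*
$$Q_x(t)=b_x+\sum_jA_{x,j}P_j(\lambda t).$$
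*If $f$ has pure order $k$, then so does $g$. In that case, if each $\mu_j$ represents $P_j$, then $Q_x$ is represented by*
$$(A_*\mu)_x=\lambda^k\sum_jA_{x,j}\,\mu_j^\lambda,$$
*where $\mu_j^\lambda$ is the image of $\mu_j$ under $s\mapsto s/\lambda$. The operation $A_*$ sends models on $\mathbb Z$ to models, and preserves strictness and periodicity.*

*Proof.* Use (1), the identity $(\lambda t+s)^k=\lambda^k(t+s/\lambda)^k$, and the ordering of the rows of $A$. ∎

The next lemma adapts the perturbation argument of [4] to several pieces. See also [7, Theorem 5.1] and the remark following it.

**Lemma 5.3.** *Let $f$ have pure order $k$ and a periodic strict model. Let $R$ be a rational polynomial of order $k$ with positive leading coefficient. Then $f\approx AR$ for a weight matrix $A$ with at least $k$ non-zero entries in each row.*

*Proof.* Let $\mu$ be a strict $N$-periodic model with $M\mid N$, and fix $x$ with $0\le x<N$. By the Vandermonde determinant, the polynomials $(t+s)^k$ with $s\in\operatorname{supp}\mu_x$ span the polynomials of order at most $k$ modulo constants. Moreover, $P_x$ is a combination of them with all coefficients positive.

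Let $\gamma$ be the leading coefficient of $R$. As the integer $\lambda$ tends to infinity,
$$\frac{R(\lfloor\lambda s\rfloor+\lambda t)}{\gamma\lambda^k}\longrightarrow(t+s)^k$$
coefficientwise. For large $\lambda$ there are therefore positive numbers $a_{x,s}$ with
$$P_x(t)=\text{const}+\sum_{s\in\operatorname{supp}\mu_x}a_{x,s}\,R(\lfloor\lambda s\rfloor+\lambda t).$$
This is a linear system with rational coefficients, so the $a_{x,s}$ can be chosen rational and positive.

Put $A_{x,\lfloor\lambda s\rfloor}=a_{x,s}$ for $0\le x<N$, and extend $A$ with period $(N,\lambda N)$. For large $\lambda$, strictness makes these columns distinct and correctly ordered. Then $f\approx AR$. ∎

To produce strict models we use a standard fact about moment cones; compare [6].

**Lemma 5.4.** *Let $a<b$, and let $\mu$ be a measure on $[a,b]$. Suppose that one of the following holds.*

1. *No non-zero polynomial of order less than $k$ is non-negative on $[a,b]$ and vanishes on $\operatorname{supp}\mu$.*
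2. *We have $\operatorname{supp}\mu\subseteq[a,b)$, and some measure $\nu\ne\mu$ on $[a,\infty)$ has the same moments of order less than $k$.*

*Then these moments are attained by a measure with at least $k$ points, all in $(a,b)$.*

*Proof.* Let $\mathcal C$ be the convex cone generated by the vectors $(1,s,\ldots,s^{k-1})$ with $a<s<b$. The moment vector of $\mu$ lies in the closure of $\mathcal C$. Under condition 1 it lies on no supporting hyperplane, so it is interior to $\mathcal C$. Subtract a small multiple of the sum of $k$ distinct generators. The remainder is still in $\mathcal C$, which gives the required measure.

It remains to show that condition 2 implies condition 1. Suppose $P$ violates condition 1. Divide $P$ by its linear factors with real roots in $[b,\infty)$, and adjust the sign. The result is non-negative on $[a,\infty)$ and still vanishes on $\operatorname{supp}\mu$. Its integral against $\nu$ is therefore zero, so it vanishes on $\operatorname{supp}\nu$ too. Thus $\mu$ and $\nu$ together have fewer than $k$ points. The Vandermonde determinant gives $\mu=\nu$, a contradiction. ∎

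**Lemma 5.5.** *Let $\mu,\nu$ be models of $f$ on a finite interval $X$, with $\mu_x\ne\nu_x$ for all $x\in X$. Then $f$ has a strict model on $X$.*

*Proof.* Put
$$a_x=\min(\operatorname{supp}\mu_x\cup\operatorname{supp}\nu_x),\qquad z_x=\min(\max\operatorname{supp}\mu_x,\ \max\operatorname{supp}\nu_x).$$
Then $z_x\le a_{x+1}$. For every $b>z_x$, Lemma 5.4 gives a measure that represents $P_x$ and has at least $k$ points, all in $(a_x,b)$.

Choose these measures from right to left. For the last index take any $b>z_x$. For each earlier $x$, take for $b$ the least point of the measure chosen for $x+1$. This point exceeds $a_{x+1}\ge z_x$, as required. ∎

**Lemma 5.6.** *Let $f$ have pure order $k$ and modulus $M$. If $f\approx Af$ with ratio $\lambda>1$, then $f$ has an $M$-periodic model.*

*Proof.* Say that a compact interval *carries* $P_x$ if it supports a measure representing $P_x$. We use the following closure property. Suppose measures are supported on intervals converging to $I$, and their moments of order less than $k$ converge to those prescribed by $P_x$. Then $I$ carries $P_x$, by weak compactness and Carathéodory's theorem.

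Let $\varphi(x)=\min A[x]$. Since $\varphi(x)-\lambda x$ is bounded, the limit $s_x=\lim_n\varphi^n(x)/\lambda^n$ exists, and $s_x-x$ is bounded. Row $x$ of $A^n$ is supported in $[\varphi^n(x),\varphi^n(x+1))$.

Let $\gamma_j$ be the leading coefficient of $P_j$, and consider
$$\nu^{(n)}_x=\lambda^{nk}\sum_j(A^n)_{x,j}\,\gamma_j\,\delta_{j/\lambda^n}.$$
By Lemma 5.2, $P_x(t)=\text{const}+\sum_j(A^n)_{x,j}P_j(\lambda^nt)$. Comparing leading coefficients shows that $\nu_x^{(n)}$ has mass $\gamma_x$. There are only finitely many polynomials $P_j(t-j)$. So for fixed $x$, uniformly in $j\in A^n[x]$, we have coefficientwise
$$P_j(\lambda^nt)=\lambda^{nk}\gamma_j\bigl((t+j/\lambda^n)^k+O(\lambda^{-n})\bigr).$$
The moments of $\nu_x^{(n)}$ of order less than $k$ therefore converge to those prescribed by $P_x$. Hence $[s_x,s_{x+1}]$ carries $P_x$.

Now put $s'_x=\inf_{n\in\mathbb Z}(s_{x+Mn}-Mn)$, so that $s'_{x+M}=s'_x+M$. By translation, $[s'_x,\ s_{x+1+Mn}-Mn]$ carries $P_x$ for every $n$. By the closure property, so does $[s'_x,s'_{x+1}]$. Choose a representing measure in this interval for $0\le x<M$, and extend periodically. ∎

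We can now descend from any function that has a local obstruction to strictness. The role of denominators in the proof resembles their role in Kaufmann's chains $\langle(an+1)^3\rangle$ [7].

**Proposition 5.7.** *Let $f$ have pure order $k$ and no strict model on some finite interval. Then there is a function $g$ with the same two properties and $\langle f\rangle>\langle g\rangle$.*

*Proof.* Let $X$ be such an interval, and let $L=|X|$. By translation, $f$ has no strict model on any $X+Mn$.

For multiples $r,N$ of $M$ with $N>L$, let $g_{N,r}$ list the values of $f$ at the indices in $X+r+N\mathbb Z$. This is a weighted product of ratio $N/L$. On $L$ consecutive indices, its pieces are those of $f$ on $X+r$, with the variable rescaled. So $g_{N,r}$ has pure order $k$ and no strict model on those indices.

Suppose that $\langle g_{N,r}\rangle\ge\langle f\rangle$ for all $N,r$. For each such pair we then have $f\approx Af$, where $A$ has ratio $\lambda\ge N/L>1$ and uses only columns in $X+r+N\mathbb Z$.

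By Lemma 5.6 we can fix an $M$-periodic model $\mu$ of $f$. Put
$$\Xi=\bigcup_{x\in X}\operatorname{supp}\mu_x,\qquad c=|\Xi|^2.$$
Let $D\ge1$ be a common denominator of the rational elements of $\Xi$. For $\xi,\xi'\in\Xi$ with $\xi$ irrational, there is at most one rational $\lambda'$ with $\lambda'\xi-\xi'\in\mathbb Q$. Choose $r$ with $r+\min\Xi>0$. Then choose $N$ so large that $N/L$ exceeds all these $\lambda'$ and
$$N>c!\,MD\,(r+\max\Xi).$$

For the corresponding $A$, the model $\nu=A_*\mu$ of $f$ is supported in $\lambda^{-1}(\Xi+r+N\mathbb Z)$. By Lemma 5.5, each interval $X+Mn$ contains an $x$ with $\nu_x=\mu_x$. So for each $n$ there are $\xi_n,\xi_n'\in\Xi$ with
$$\lambda(\xi_n+Mn)\in\xi'_n+r+N\mathbb Z.\tag{4}$$
Two of the indices $n=0,\ldots,c$ have the same pair $(\xi_n,\xi_n')$. Subtracting their instances of (4) shows that $c!\,M\lambda\in N\mathbb Z$.

By the choice of $N$, the point $\xi_0$ is rational, so $D\xi_0\in\mathbb Z$. Multiplying (4) for $n=0$ by $c!\,MD$ now gives
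$$c!\,MD\,(\xi'_0+r)\in N\mathbb Z.$$
But this number lies strictly between $0$ and $N$, a contradiction. ∎

**Lemma 5.8.** *Let $f$ be a spiralling quasi-polynomial whose pieces do not all have the same order, and let $k$ be the largest order. Then some $g\approx Af$ has pure order $k$ and no model on $\{0,1,2\}$.*

*Proof.* Choose $x_0<x_1<x_2<x_3$ such that $P_{x_2}$ has order $l$ with $1\le l<k$, while the other three pieces have order $k$. Let $N>x_3-x_0$ be a multiple of $M$. For $C\in\mathbb N$, define
$$g(3n)=f(Nn+x_0),\quad g(3n+1)=f(Nn+x_1)+Cf(Nn+x_2),\quad g(3n+2)=f(Nn+x_3).$$
Then $g$ has pure order $k$.

In a model of $g$ on $\{0,1,2\}$, the support of $\mu_1$ lies between the means of $\mu_0$ and $\mu_2$. These means and the mass of $\mu_1$ do not depend on $C$. So the coefficient $\binom kl\int s^{k-l}\,d\mu_1$ of $t^l$ in the middle piece is bounded independently of $C$. However, that coefficient tends to infinity with $C$. Hence there is no model when $C$ is large. ∎

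## 6 Atoms

For $k\ge1$, put
$$\pi_k(n)=\sum_{i=0}^{k-1}(kn+i)^k,\qquad\mathbf a_k=[\langle\pi_k\rangle].$$
These are the atoms of [4]. The measures $k^k\sum_{i<k}\delta_{x+i/k}$ form a periodic strict model of $\pi_k$.

**Theorem 6.1.** *Every spiralling function $f$ falls under exactly one of the following cases.*

- **(a)** *The function $f$ is a quasi-polynomial of pure order $k$ with a periodic strict model. Then $[\langle f\rangle]=\mathbf a_k$, and this degree is an atom.*
- **(b)** *The function $f$ is a quasi-polynomial of pure order $k$ with a strict model on every finite interval, but no periodic strict model. Then the degrees strictly below $[\langle f\rangle]$ are exactly $\mathbf a_k$ and $\mathbf 0$.*
- **(c)** *Neither (a) nor (b) applies. Then $[\langle f\rangle]$ starts an infinite descending chain.*

*Proof.* **(a)** Let $g$ be any spiralling quasi-polynomial of pure order $k$ and modulus $M$. Then $g(Mn)$ is ultimately a polynomial of order $k$, so Lemma 5.3 gives
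$$\langle g\rangle\ge\langle g(Mn)\rangle\ge\langle f\rangle.$$
Taking $g=\pi_k$, and then exchanging the roles of $f$ and $\pi_k$, shows that $[\langle f\rangle]=\mathbf a_k$. By Proposition 3.2 and Lemma 5.2, every transduct of $\langle f\rangle$ outside $\mathbf 0$ is equivalent to some such $\langle g\rangle$. So $\mathbf a_k$ is an atom.

We record two facts for later use. First, every function of pure order $k$ has degree at least $\mathbf a_k$. Second, a spiralling $h$ of degree $\mathbf a_k$ satisfies $h\approx A\pi_k$ for some $A$, so it has pure order $k$ and a periodic strict model. In particular, the $\mathbf a_k$ are pairwise distinct.

**(b)** By these two facts, $[\langle f\rangle]>\mathbf a_k$. We have $k\ge2$, because in order $1$ suitable multiples of the $\delta_x$ always form a periodic strict model. The strict models on finite intervals show that the means $\kappa_x$ are strictly increasing.

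By Proposition 3.2, it suffices to show that $g\approx Af$ has degree $\mathbf a_k$ whenever $A$ has a period $(m,K)$ with $K>m$. Since $K>m$, some integer $j$ is not of the form $\max A[x]$. Let $N$ be a common multiple of $K$ and a modulus of $f$.

Take a strict model of $f$ on $\{j,\ldots,j+N+1\}$. Keep $\mu_{j+1},\ldots,\mu_{j+N}$ and extend them $N$-periodically. Each resulting $\mu_i$ represents $P_i$, has at least $k$ points, and satisfies
$$\operatorname{supp}\mu_i\subset(\kappa_{i-1},\kappa_{i+1}).$$
So for $i<i'$, the support of $\mu_i$ lies strictly to the left of that of $\mu_{i'}$, except possibly when $i'=i+1$ and $i\equiv j\pmod N$.

By the choice of $j$, this exception never occurs with $i\in A[x]$ and $i'\in A[x+1]$. Hence $A_*\mu$ is a periodic strict model of $g$, and (a) applies to $g$.

**(c)** We show that there is a function $g$, again in case (c), with $\langle f\rangle>\langle g\rangle$. Iterating then gives the chain.

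- If $f$ is not a quasi-polynomial, use Proposition 4.5.
- If $f$ is a quasi-polynomial of pure order, it has no strict model on some finite interval. Use Proposition 5.7.
- If $f$ has pieces of different orders, use Lemma 5.8 and then Proposition 5.7. ∎

**Theorem 6.2.** *For a spiralling function $f$, the following are equivalent.*

1. *The degree $[\langle f\rangle]$ is an atom.*
2. *We have $[\langle f\rangle]=\mathbf a_k$ for some $k\ge1$.*
3. *For some $k\ge1$ we have $f\approx A\,n^k$, where each row of the weight matrix $A$ has at least $k$ non-zero entries.*

*Moreover, every atom below a spiralling degree is one of the $\mathbf a_k$.*

*Proof.* By Theorem 6.1, items 1 and 2 are each equivalent to case (a). Case (a) implies item 3 by Lemma 5.3. Conversely, $(\delta_x)_{x\in\mathbb Z}$ is a periodic model of $n^k$, and a matrix as in item 3 sends it to a periodic strict model of $f$. The last claim follows because non-zero degrees below a spiralling degree are spiralling, by Proposition 3.2. ∎

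For example, suppose $f$ is spiralling and grows faster than every polynomial. Then $\pi_k\approx Af$ is impossible, so there is no atom below $\langle f\rangle$. This extends the result for $2^n$ in [2, Theorem 4.27].

We next determine when case (b) occurs.

**Proposition 6.3.** *Case (b) occurs in order $k$ if and only if $k$ is odd and $k\ge3$. For $k=2r+1\ge3$, an example is*
$$f(n)=\sum_{i=0}^r(rn+i)^k.$$
*A function of pure order $2$ gives an atom if and only if its means $\kappa_x$ are strictly increasing.*

*Proof.* Order $1$ was dealt with in the proof of Theorem 6.1.

Let $k=2r$. We use Gaussian quadrature [9] in the following form. For a measure with more than $r$ points, there is a measure with exactly $r$ points and the same moments of order less than $2r$. It depends only on these moments, and its points lie in the convex hull of the original support.

If $f$ has strict models on all finite intervals, these quadrature measures therefore form a periodic model with strictly ordered supports. A non-zero polynomial that is non-negative on an interval and vanishes at $r$ interior points has order at least $2r$. So Lemma 5.4 replaces each quadrature measure by one with at least $k$ points, lying in an arbitrarily small enlargement of its convex hull. This gives a periodic strict model, and case (b) does not occur.

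For $k=2$, the one-point representing measures sit at the means $\kappa_x$. The same enlargement gives a periodic strict model whenever these are strictly increasing. The converse is immediate.

Now let $k=2r+1\ge3$, and let $f$ be the stated polynomial. Its piece $P_x$ is represented by $\mu_x=r^k\sum_{i=0}^r\delta_{x+i/r}$. Let $\varepsilon>0$. A non-zero polynomial that is non-negative on $[x,x+1+\varepsilon]$ and vanishes on $\operatorname{supp}\mu_x$ has a zero at $x$ and $r$ double zeros, so it has order at least $k$. Lemma 5.4 gives a representing measure with at least $k$ points, all in $(x,x+1+\varepsilon)$. Choosing these measures from right to left gives a strict model on any finite interval.

To exclude a periodic strict model, let $\nu$ represent $P_0$. Let $U$ be the polynomial of order $r$ that vanishes at $0,1/r,\ldots,(r-1)/r$ and has $U(1)=1$. Put $W(s)=U(1-s)$. The polynomials $U^2$, $W^2$ and $s(U^2-W^2)$ all have order at most $2r$, so their integrals against $\nu$ and $\mu_0$ agree. All three integrals equal $r^k$.

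Thus $r^{-k}U^2\nu$ and $r^{-k}W^2\nu$ are probability measures on $\operatorname{supp}\nu$ whose means differ by $1$. So $\operatorname{supp}\nu$ has diameter at least $1$, and by translation the same holds for every piece. In an $N$-periodic strict model, however, $N$ consecutive diameters sum to less than $N$. ∎

For $f(n)=n^2$ we have $\kappa_x=x$, which recovers the theorem of [2]. Taking $r=1$ gives the line
$$[\langle n^3+(n+1)^3\rangle]>\mathbf a_3>\mathbf 0,$$
with no other degree below its top.

**Corollary 6.4.** *No spiralling degree lies immediately above two distinct atoms.*

*Proof.* Let $f$ be spiralling and lie above two atoms. By Theorem 6.2 these are $\mathbf a_k$ and $\mathbf a_l$ for some $l<k$. Then $\pi_k\approx Af$ and $\pi_l\approx Bf$ for some $A,B$.

Take a row of $A$ and a row of $B$ lying to its right. Repeat the pair with a large column period that is a multiple of the column periods of both $A$ and $B$. This gives a transduct with pieces of orders $k$ and $l$.

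By Lemma 5.8 and Theorem 6.1, there is $g$ of pure order $k$ with $[\langle f\rangle]\ge[\langle g\rangle]>\mathbf a_k$. By Lemma 5.2, $\langle g\rangle$ does not lie above $\mathbf a_l$. So the first inequality is strict too. ∎

**Example 6.5.** Let $f(2n)=n$ and $f(2n+1)=n^2$. Theorem 4.4 of [8] asserts that no degree lies strictly between $\langle f\rangle$ and $\langle n^2\rangle$. Its proof treats every function of pure order $2$ as equivalent to $n^2$. However, put
$$g(2n)=2f(4n)+f(4n+1)+1=(2n+1)^2,\qquad g(2n+1)=f(4n+3)=(2n+1)^2.$$
The pieces of $g$ at $0$ and $1$ are both $(t+1)^2$, so $\kappa_0=\kappa_1$. Hence $\langle g\rangle>\langle n^2\rangle$. Also $\langle f\rangle>\langle g\rangle$, since $\langle g\rangle$ does not transduce to $\langle n\rangle$.

Finally, we weaken the hypothesis in the classification of atoms. A sequence is *recurrent* if each of its factors occurs infinitely often. The proof uses the preservation of recurrence under transduction. For preservation results of this kind see [1]; we include the short argument that we need.

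**Theorem 6.6.** *Let $f$ tend to infinity, and suppose that $f\bmod m$ has a recurrent suffix for every $m\ge1$. If $[\langle f\rangle]$ is an atom, then $f$ is spiralling. Hence the equivalences of Theorem 6.2 hold for all such $f$.*

*Proof.* Suppose $f$ is not spiralling. For some $r$ and $m$, the indicator sequence of $f(n)\equiv r\pmod m$ is not ultimately periodic. It is a transduct of $\langle f\rangle$ and has a recurrent suffix $\tau$. Since $[\langle f\rangle]$ is an atom, some FST with initial state $q_0$ turns $\tau$ into $\langle f\rangle$.

Let $e_n$ be the map on states induced by the prefix of $\tau$ of length $n$. Let $E$ be the set of maps $e$ such that every prefix of $\tau$ occurs at infinitely many positions $n$ with $e_n=e$. By recurrence, $E$ is non-empty.

The set $E$ is closed under composition. Indeed, let $e,e'\in E$, and let a prefix $w$ occur at a position $n$ with $e_n=e'$. The prefix of length $n+|w|$ occurs at infinitely many positions $n'$ with $e_{n'}=e$. For each of them, $w$ occurs at $n'+n$ and $e_{n'+n}=e'\circ e$.

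So $E$ contains an idempotent $e$. Put $q=e(q_0)$. The runs on $\tau$ from $q_0$ and from $q$ meet at any position $n$ with $e_n=e$, so their outputs share a suffix. Moreover, every prefix of the output from $q$ occurs infinitely often in the output $\langle f\rangle$ from $q_0$. Hence some word $10^j1$ occurs infinitely often in $\langle f\rangle$. This contradicts $f\to\infty$. ∎

**Corollary 6.7.** *Let $P$ be a real polynomial tending to $+\infty$ that has an irrational non-constant coefficient. Then $[\langle\lfloor P(n)\rfloor\rangle]$ is not an atom. For real $\alpha>0$, $\beta$ and $\gamma$, the degree $[\langle\lfloor\alpha n^2+\beta n+\gamma\rfloor\rangle]$ is an atom if and only if $\alpha$ and $\beta$ are rational.*

*Proof.* By interpolation, $P(n)$ is an integer for only finitely many $n$. Finitely many real polynomials in $h$ without constant term are simultaneously arbitrarily close to integers for infinitely many $h\in\mathbb N$ [5, Chapter 1]. Apply this to $(P(n+h)-P(n))/m$, with $n$ ranging over a finite interval on which $P$ takes no integer value. It follows that $\lfloor P\rfloor\bmod m$ has a recurrent suffix.

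The function $\lfloor P\rfloor$ is not a quasi-polynomial, since otherwise $P$ would differ from a rational polynomial by a constant. By Theorem 6.6 it does not give an atom.

If $\alpha$ and $\beta$ are rational, then $\lfloor\alpha n^2+\beta n+\gamma\rfloor$ has pure order $2$, with means $\kappa_x=x+\beta/(2\alpha)$. It gives an atom by Proposition 6.3. ∎
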